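\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{Logarithmic asymptotics of the number of real and complex
realizations of rigid graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimally rigid graph with $n$ vertices and generic edge lengths has, by
B\'ezout's theorem, at most $2^{dn}$ non-congruent realizations in $\C^d$.
We prove that in high dimension this bound is sharp in the logarithmic
scale, and that real realizations suffice to reach it: the maximal number of
realizations in Euclidean space $\R^d$ is $2^{(1-o(1))dn}$ whenever $d$ and
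$n/d$ tend to infinity. For fixed $d$, the bases of exponential growth of
both the real and the complex maxima are $2^{d-O(\sqrt{d\log d})}$. We also
find the logarithmic asymptotics of the maximal number of low rank
completions of a partially filled square matrix.
\end{abstract}

\section{Introduction}\label{intro}

This paper deals with a basic enumerative question of distance geometry:
{\it a graph with $n$ vertices is minimally rigid in dimension $d$, and
generic lengths are assigned to its edges; in how many non-congruent ways
can it be placed in $\R^d$?} Denote by $R_d(n)$ the largest answer over all
graphs and all generic lengths, and by $C_d(n)$ the corresponding maximum
for complex solutions of the same equations. Precise definitions are given
in \ref{notations}.

The problem of finding the growth of these numbers goes back to C.~Borcea
and I.~Streinu \cite{BS}. They bounded $C_d(n)$ by the degree of the
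Cayley--Menger variety. For fixed $d$ this degree grows exponentially in $n$
with base $2^d$, just as the B\'ezout number of the system does. Smaller
bases were obtained from the multihomogeneous B\'ezout theorem by E.~Bartzos
and I.~Emiris together with J.~Schicho \cite{BES}, R.~Vidunas \cite{BEV},
and C.~Tzamos \cite{BET}. These bases are still of the form
$2^{d-O(\log d)}$.

The published lower bounds come from gluing copies of one small graph,
usually found by computer search. For example, this gives the bases $2.378$
and $2.655$ for real realizations in dimensions $2$ and $3$ \cite{BELT}, and
$2.507$ and $3.068$ for complex ones \cite{GKT}. Further computations, which
cover several higher dimensions, are found in \cite{Gr}. We know of no
earlier lower bound, real or complex, whose base grows exponentially with
$d$. Thus the gap widens quickly with the dimension, and one is led to ask:
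{\it is $dn$ the true exponent, and if so, do the real realizations account
for all of it?}

In high dimension the answer to both questions is affirmative.

\begin{theorem}\label{t1}
If $d\to\infty$ and $n/d\to\infty$, then
$$\log R_d(n)\ \sim\ \log C_d(n)\ \sim\ dn\log 2\ .$$
\end{theorem}

For a fixed $d$ we determine the base of exponential growth up to a factor
$2^{O(\sqrt{d\log d})}$. We do not find its exact value, and our bounds give
nothing new in the plane or in $3$-space.

The proof is a count in a degenerate limit. We arrange that the equation
attached to an edge tends to a product of two linear forms, one for each
endpoint. A solution of the limit system chooses a vanishing factor on every
edge, that is, an orientation of the graph, and it is real because it is
found from linear equations. Such product systems are familiar as start
systems of homotopy methods \cite{MS}, and orientations appear in the upper
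bounds of \cite{BES}. The difficulty is that in our problem the quadratic
part of the equations cannot be deformed: all edges carry the same scalar
product. What can be varied is the basis used at each vertex, and the
transition matrices must then multiply to the identity along every cycle.
We take these matrices triangular. They generate a solvable group, and a
F{\o}lner set of this group provides a finite graph on which the cycle
conditions hold. The linear forms obtained in this way are not in general
position, but they are close enough to it for the logarithmic scale.

Section \ref{sec2} treats realizations of graphs. Its main result, Theorem
\ref{main}, includes Theorem \ref{t1} and combines an elementary upper bound
(Lemma \ref{upper}) with a lower bound for real realizations (Theorem
\ref{kb}). In Section \ref{sec3} the same construction is applied to matrix
completion, see Theorem \ref{tmat}.

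\section{Asymptotics of the realization numbers}\label{sec2}

\subsection{Notations}\label{notations}

All graphs are finite and simple. We write $\ip{\cdot}{\cdot}$ for the
standard bilinear form on $\R^d$ or $\C^d$, and $e_1,\dots,e_d$ for the
standard basis. The symbol $\log$ without a subscript is the natural
logarithm.

Let $G$ be a graph with vertices $1,\dots,n$, where $n\ge d+1$, and edge set
$E$. A {\it configuration} is a tuple $p=(p_1,\dots,p_n)$ of points of
$\R^d$ or $\C^d$. The {\it length map} of $G$ is
$$f_G(p)=\bigl(\ip{p_i-p_j}{p_i-p_j}\bigr)_{ij\in E}\ .$$
Two configurations are {\it congruent} if the numbers
$\ip{p_i-p_j}{p_i-p_j}$ agree for all pairs $i,j$. For real configurations
this means that they differ by a Euclidean isometry. By means of the Gram
matrix of the vectors $p_i-p_1$, the congruence classes of complex
configurations are identified with symmetric matrices of size $n-1$ and rank
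at most $d$. They form an irreducible variety $Y$ of dimension
$$m=dn-\binom{d+1}{2}\ .$$

The graph $G$ is {\it minimally rigid in dimension $d$} if it has $m$ edges
and $f_G$ is a submersion at some point (cf.\ \cite{AR}). In this case $f_G$
induces a dominant, generically finite map $Y\to\C^E$, whose degree we
denote by $c_d(G)$. A vector $\lambda\in\R^E$ is {\it generic} if its
coordinates are algebraically independent over $\Q$. Let $r_d(G)$ be the
maximum, over generic $\lambda$, of the number of congruence classes of real
configurations $p$ with $f_G(p)=\lambda$. Then $r_d(G)\le c_d(G)$. We put
$$R_d(n)=\max_G r_d(G),\qquad C_d(n)=\max_G c_d(G),$$
where $G$ ranges over the graphs with $n$ vertices that are minimally rigid
in dimension $d$.

\subsection{Key bound}

For an integer $b\ge 100$ put
$$h(b)=b-4\sqrt{b\log b}\ .$$
This number is positive, and $h(b)/b\to1$ as $b\to\infty$.

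\begin{theorem}\label{kb}
For every integer $b\ge100$ there is a constant $K_b$ such that, for all
$d\ge b+2$ and $n\ge d+1$,
\begin{equation}\label{kbound}
\log_2R_d(n)\ \ge\ \left\lfloor\frac{d-2}{b}\right\rfloor h(b)\,(n-K_b\,d)\ .
\end{equation}
\end{theorem}

\subsection{Main corollary}

\begin{theorem}\label{main}
{\rm (i)} For every $\eps>0$ there is $K$ such that
$$(1-\eps)\,dn\ \le\ \log_2R_d(n)\ \le\ \log_2C_d(n)\ \le\ dn$$
whenever $d\ge K$ and $n\ge Kd$.

{\rm (ii)} For every fixed $d\ge102$,
$$d-2-4\sqrt{d\log d}\ \le\ \liminf_{n\to\infty}\frac{\log_2R_d(n)}{n}
\ \le\ \limsup_{n\to\infty}\frac{\log_2C_d(n)}{n}\ \le\ d\ .$$
\end{theorem}

{\bf Proof}. The upper bounds are given by Lemma \ref{upper} below. For (i),
assume $\eps<1$ and choose $b\ge100$ with $h(b)\ge(1-\eps/3)b$. If $d$ and
$n/d$ are large enough, then $b\lfloor(d-2)/b\rfloor\ge(1-\eps/3)d$ and
$n-K_bd\ge(1-\eps/3)n$, and (\ref{kbound}) gives the claim. For (ii), apply
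(\ref{kbound}) with $b=d-2$. \proofend

The following estimate is well known, see \cite{BS,BES}.

\begin{lemma}\label{upper}
One has $\log_2C_d(n)\le dn-\binom{d+1}{2}$.
\end{lemma}

{\bf Proof}. The configurations with $p_1=0$ and
$p_i\in\operatorname{Span}(e_1,\dots,e_{i-1})$ for $2\le i\le d$ form a
linear space $L\simeq\C^m$. Every real configuration is congruent to one of
them, so the map $L\to Y$ is dominant. Hence $c_d(G)$ does not exceed the
degree of $f_G:L\to\C^E$. This map is given by $m$ quadratic polynomials,
and its degree is at most $2^m$. \proofend

{\small
{\bf Remarks}.

{\bf (1)} By Lemma \ref{upper}, the hypothesis $n/d\to\infty$ in Theorem
\ref{t1} cannot be dropped.

{\bf (2)} Theorem \ref{main}(ii) shows that the bases of the upper bounds in
\cite{BS,BES,BEV,BET} can be lowered by a factor of at most
$2^{O(\sqrt{d\log d})}$, even if only real realizations are counted.

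{\bf (3)} The constant $K_b$ is six times the size of a F{\o}lner set chosen
in \ref{graph}. We make no attempt to estimate it.
}

\subsection{Proof of the key bound (Theorem \ref{kb})}

We work with an auxiliary class of bilinear systems. We first construct one
such system in $\R^b$, then combine its copies into systems of any higher
rank, and finally turn the result into a rigid graph.

\subsubsection{Orthogonality systems}

An {\it orthogonality system of rank $r$} consists of a bipartite graph
$H=(V,E)$, whose parts $V^+$ and $V^-$ have equal size, and of non-empty
affine subspaces $A_v\subset\R^r$, $v\in V$, such that
$$\sum_{v\in V}\dim A_v=|E|\ .$$
Its {\it solutions} are the zeros of the map
\begin{equation}\label{system}
\prod_{v\in V}A_v\to\R^E,\qquad
(z_v)_{v\in V}\mapsto\bigl(\ip{z_v}{z_{v'}}\bigr)_{vv'\in E}\ .
\end{equation}
Thus solutions are real by definition. A zero of a smooth map between real
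affine spaces of equal dimension is {\it regular} if the differential at
this zero is invertible. By the implicit function theorem, if such a map
depends smoothly on a parameter and has at least $M$ regular zeros for one
value of the parameter, then the same holds for all nearby values.

\begin{lemma}\label{block}
For every $b\ge100$ there are an integer $s\ge2$ and an orthogonality system
of rank $b$ with $s$ vertices that has at least $2^{s\,h(b)}$ regular
solutions.
\end{lemma}

The proof occupies \ref{graph}--\ref{limit}.

\subsubsection{Triangular matrices and the graph}\label{graph}

Put
$$w=\left\lceil\sqrt{3b\log b}\,\right\rceil,\qquad \ell=b-2w\ .$$
For $b\ge100$ one has $(4-2\sqrt3)\sqrt{b\log b}\ge4+\log_2b$, whence
\begin{equation}\label{ell}
\ell-2-\log_2b\ \ge\ h(b)\ >\ 0\ .
\end{equation}
The integers $t=1,\dots,2\ell$ are called {\it labels}. Put
$k(t)=w+\lceil t/2\rceil$. For each label choose a column vector
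$$\alpha_t=(*,\dots,*,1,0,\dots,0)^{\top}\in\R^b$$
with $1$ in position $k(t)$, in such a way that all the starred entries of
all these vectors are algebraically independent over $\Q$. Let $\beta_t$ be
the vector $\alpha_{2\ell+1-t}$ with its coordinates written in reverse
order. Since $k(t)+k(2\ell+1-t)=b+1$, we have
$$\beta_t=(0,\dots,0,1,*,\dots,*)^{\top},$$
again with $1$ in position $k(t)$. For $1\le j\le\ell$, denote by $L_j^+$
the set of the first $2j$ labels, and by $L_j^-$ the set of the last $2j$
labels.

\begin{lemma}\label{indep}
Let $T$ be a set of labels. If $|T\cap L_j^+|\le w+j$ for all $j$, then the
vectors $\alpha_t$, $t\in T$, are linearly independent. If
$|T\cap L_j^-|\le w+j$ for all $j$, then so are the vectors $\beta_t$,
$t\in T$.
\end{lemma}

{\bf Proof}. The second statement is the mirror image of the first. Let
$T=\{t_1<\dots<t_c\}$. The hypothesis with $j=\lceil t_i/2\rceil$ gives
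$i\le k(t_i)$. The minor formed by the first $c$ coordinates of
$\alpha_{t_1},\dots,\alpha_{t_c}$ is a polynomial in the starred entries
with integer coefficients. Specialize these entries so that $\alpha_{t_i}$
becomes $e_i$ if $i=k(t_i)$, and $e_i+e_{k(t_i)}$ if $i<k(t_i)$. The matrix
becomes unitriangular. Hence the polynomial is not zero, and it does not
vanish at algebraically independent numbers. \proofend

Let $\tau$ be an indeterminate. Consider the $b\times b$ matrices
\begin{equation}\label{St}
S_t=\operatorname{Id}+\tau\,\alpha_t\beta_t^{\top},\qquad t=1,\dots,2\ell\ .
\end{equation}
The entry $(i,j)$ of $\alpha_t\beta_t^{\top}$ vanishes unless
$i\le k(t)\le j$. Therefore $S_t$ is upper triangular, and
$\det S_t=1+\tau$. The matrices $S_t$ are pairwise distinct, because no two
of the $\alpha_t$ are proportional by Lemma \ref{indep}. Let
$$\Gamma\subset GL_b\bigl(\R[\tau,(1+\tau)^{-1}]\bigr)$$
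be the group they generate, with the discrete topology. It consists of upper
triangular matrices and hence is solvable.

Solvable groups are amenable \cite{vN}, and so satisfy F{\o}lner's condition
\cite{Fo}: for any finite set of elements $S$ and any $\eta>0$, there is a
non-empty finite subset $F$ of the group such that, for each of these $S$,
at least $(1-\eta)|F|$ elements $g\in F$ satisfy $gS\in F$. Fix such a set
$F\subset\Gamma$ for $S_1,\dots,S_{2\ell}$ and $\eta=1/\ell$.

Let $V^{\pm}=\{g^{\pm}:g\in F\}$ be two disjoint copies of $F$. Whenever $g$
and $gS_t$ both belong to $F$, join $g^+$ to $(gS_t)^-$ by an edge with
label $t$. We obtain a simple bipartite graph $H=(V,E)$ with $s=2|F|$
vertices. Each vertex lies on at most one edge with a given label, and
\begin{equation}\label{edges}
|E|\ \ge\ 2\ell\,(1-1/\ell)\,|F|\ =\ (\ell-1)\,s\ .
\end{equation}
For a vertex $v$ and a label $t$, put $\gamma_{v,t}=\alpha_t$ if $v\in V^+$,
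and $\gamma_{v,t}=\beta_t$ if $v\in V^-$.

\subsubsection{Admissible orientations}

Given an orientation of $H$, denote by $T_v$ the set of labels of the edges
pointing to $v$. Call the orientation {\it admissible} if
\begin{equation}\label{adm}
|T_v\cap L_j^{\pm}|<w+j\qquad\text{for all } v\in V^{\pm},\ 1\le j\le\ell\ .
\end{equation}
For an admissible orientation $|T_v|<w+\ell<b$. Moreover, since the
inequalities (\ref{adm}) are strict, Lemma \ref{indep} implies the following
property:
\begin{itemize}
\item[$(*)$] for every vertex $v$ and every label $t'$, the vectors
$\gamma_{v,t}$, $t\in T_v\cup\{t'\}$, are linearly independent.
\end{itemize}

\begin{lemma}\label{orient}
There is a function $\delta:V\to\{0,\dots,b-1\}$ such that at least
$2^{s\,h(b)}$ admissible orientations satisfy $|T_v|=\delta(v)$ for all $v$.
\end{lemma}

{\bf Proof}. Orient the edges independently and uniformly at random. The
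number $|T_v\cap L_j^{\pm}|$ is a sum of at most $2j$ independent variables
equal to $0$ or $1$ with probability $1/2$. By Hoeffding's inequality
\cite{Ho}, the probability that it reaches $j+w$ is at most
$\exp(-w^2/j)\le b^{-3}$. Hence the event $B_v$ that (\ref{adm}) fails at
$v$ has probability at most $b^{-2}$.

We use the local lemma of Erd\H{o}s and Lov\'asz in the following form
(\cite{AS}, Lemma 5.1.1). Suppose that each of $s$ events is mutually
independent of all the others except at most $D$, and has probability at
most $x(1-x)^D$, where $0<x<1$. Then none of the events occurs with
probability at least $(1-x)^s$.

The event $B_v$ depends only on the edges at $v$, so it is mutually
independent of the events $B_{v'}$ with $v'\ne v$ not adjacent to $v$. We
may take $D=2b$ and $x=1/b$, since $x(1-x)^D\ge1/(16b)\ge b^{-2}$. Thus
there are at least $2^{|E|-s}$ admissible orientations. They have at most
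$b^s$ different in-degree functions. By (\ref{edges}) and (\ref{ell}), one
of these functions is shared by at least
$$2^{|E|-s}\,b^{-s}\ \ge\ 2^{s(\ell-2-\log_2b)}\ \ge\ 2^{s\,h(b)}$$
admissible orientations. \proofend

\subsubsection{The limit system}\label{limit}

Fix $\delta$ as in Lemma \ref{orient}, and let $\mathcal O$ be the set of
admissible orientations with in-degree function $\delta$. Note that
$\sum_v\delta(v)=|E|$.

For each vertex $v$ choose an affine subspace $X_v\subset\R^b$ of dimension
$\delta(v)$ in general position with respect to the finitely many linear
subspaces cut out by subsets of the forms $\ip{\gamma_{v,t}}{\cdot}$.
Namely, $X_v$ meets each such subspace of codimension $\delta(v)$
transversally in one point, and is disjoint from each such subspace of
codimension $\delta(v)+1$. On $\prod_vX_v$ consider the equations
\begin{equation}\label{deformed}
\ip{\gamma_{v,t}}{x_v}\,\ip{\gamma_{v',t}}{x_{v'}}
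+\theta\,\ip{x_v}{x_{v'}}=0,
\end{equation}
one for each edge $vv'$, where $t$ is the label of the edge and $\theta$ is
a real parameter.

First let $\theta=0$, and take an orientation in $\mathcal O$. By $(*)$ and
the choice of $X_v$, there is a unique point $x_v\in X_v$ with
$\ip{\gamma_{v,t}}{x_v}=0$ for all $t\in T_v$, and
\begin{equation}\label{nonzero}
\ip{\gamma_{v,t}}{x_v}\ne0\qquad\text{for } t\notin T_v\ .
\end{equation}
The tuple $(x_v)$ solves (\ref{deformed}). On each edge the factor attached
to the head vanishes and, by (\ref{nonzero}), the factor attached to the
tail does not. So the solution determines the orientation. For the same
reason, the differential of the equation of an edge with head $v$ and label
$t$ is a non-zero multiple of $\ip{\gamma_{v,t}}{dx_v}$. For $t\in T_v$
these forms are a basis of the cotangent space of $X_v$. Hence the solution
is regular.

Consequently, (\ref{deformed}) has at least $|\mathcal O|$ regular solutions
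for some small $\theta>0$. Substituting $\tau=1/\theta$ defines a
homomorphism $\Gamma\to GL_b(\R)$, which we denote by $g\mapsto\bar g$. Make
the linear changes of variables
$$z_{g^+}=(\bar g^{-1})^{\top}x_{g^+},\qquad z_{g^-}=\bar g\,x_{g^-},
\qquad g\in F,$$
and let $A_v$ be the image of $X_v$. For an edge joining $v=g^+$ and
$v'=(gS_t)^-$, formula (\ref{St}) gives
$$\ip{z_v}{z_{v'}}=x_v^{\top}\,\bar g^{-1}\,\bar g\,\bar S_t\,x_{v'}
=\ip{x_v}{x_{v'}}+\theta^{-1}\ip{\alpha_t}{x_v}\ip{\beta_t}{x_{v'}}\ .$$
This is the left-hand side of (\ref{deformed}) divided by $\theta$. Thus $H$
and the subspaces $A_v$ form an orthogonality system with at least
$2^{s\,h(b)}$ regular solutions, and Lemma \ref{block} is proved. \proofend

\subsubsection{Systems of higher rank}\label{band}

In a rigid graph the conditions $z_v\in A_v$ will be imposed by means of
auxiliary vertices, whose number has to be controlled. We call a finite set
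$\Phi\subset\R^r$ a {\it set of normals} of an orthogonality system of rank
$r$ if it contains $e_1,\dots,e_r$ and every $A_v$ can be defined by
equations of the form $\ip{\nu}{z}=\operatorname{const}$ with $\nu\in\Phi$.

From now on we fix $b$, together with a system $H=(V,E)$, $(A_v)$ with $s$
vertices given by Lemma \ref{block}.

\begin{lemma}\label{lband}
Let $r\ge b$, $q=\lfloor r/b\rfloor$, and $N\ge q$. There is an
orthogonality system of rank $r$ with $Ns$ vertices that has a set of at
most $(s+1)r$ normals and at least $2^{q(N-q+1)s\,h(b)}$ regular solutions.
\end{lemma}

{\bf Proof}. We separate copies of $H$ by concave weights, as in Viro's
patchworking \cite{Vi}; compare also Draisma's treatment of secant varieties
\cite{Dr}.

The vertices of the new graph are the pairs $(v,i)$ with $v\in V$ and
$1\le i\le N$. For every pair $(i,j)$ with $0\le i-j\le q-1$, place a copy
of $H$ between $V^+\times\{i\}$ and $V^-\times\{j\}$. Different copies have
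no common edges, and the number of copies is
$$\sum_{\mu=0}^{q-1}(N-\mu)\ \ge\ q(N-q+1)\ .$$

Split the first $qb$ coordinates of $\R^r$ into $q$ blocks of size $b$,
numbered by $\mu=0,\dots,q-1$. The remaining coordinates of all unknown
vectors are set equal to zero. Call the block $\mu$ {\it active} at $(v,i)$
if either $v\in V^+$ and $i-\mu\ge1$, or $v\in V^-$ and $i+\mu\le N$. Let
$y_{v,i}^{\mu}$ be a variable point of $A_v$ if $\mu$ is active at $(v,i)$,
and put $y^{\mu}_{v,i}=0$ otherwise. Each of the variable points belongs to
exactly one copy of $H$: the copy $(i,j)$ owns the points $y_{v,i}^{i-j}$,
$v\in V^+$, and $y_{v',j}^{i-j}$, $v'\in V^-$.

For $\sigma>0$ define the $\mu$-th blocks of the unknown vectors by
$$z_{v,i}^{\mu}=\sigma^{-2i\mu}\,y_{v,i}^{\mu}\quad(v\in V^+),\qquad
z_{v',j}^{\mu}=\sigma^{2j\mu+\mu^2}\,y_{v',j}^{\mu}\quad(v'\in V^-)\ .$$
Then each unknown vector ranges over an affine subspace of $\R^r$, and the
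dimensions of these subspaces add up to the number of edges. On an edge of
the copy $(i,j)$ we have
$$\sigma^{(i-j)^2}\,\ip{z_{v,i}}{z_{v',j}}
=\sum_{\mu=0}^{q-1}\sigma^{(\mu-i+j)^2}\,
\ip{y_{v,i}^{\mu}}{y_{v',j}^{\mu}}\ .$$
The right-hand side is a polynomial in $\sigma$, and at $\sigma=0$ only the
term $\mu=i-j$ survives. So at $\sigma=0$ the right-hand sides form a direct
product of copies of the map (\ref{system}) for $H$. This product has at
least $2^{q(N-q+1)s\,h(b)}$ regular zeros, and they persist for small
$\sigma>0$.

Finally, for each $v\in V$ take a basis of the space of vectors orthogonal
to the direction of $A_v$ in $\R^b$, and put it in each of the $q$ blocks.
This gives at most $sbq\le sr$ vectors. Rescaling a block does not change
the direction of an affine subspace in it. Hence these vectors, together
with $e_1,\dots,e_r$, form a set of normals. \proofend

\subsubsection{Passage to rigid graphs}

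\begin{lemma}\label{euclid}
Suppose that an orthogonality system of rank $r$ has $u$ vertices, a set of
normals $\Phi$, and at least $M\ge1$ regular solutions. Then
$R_{r+2}(n)\ge M$ for every $n\ge u+|\Phi|+3$.
\end{lemma}

{\bf Proof}. Denote the parts of the bipartite graph by $U^{\pm}$, its edge
set by $E'$, and the affine subspaces by $A'_v$. For each $v$ choose a
linearly independent set $\Phi_v\subset\Phi$ of $r-\dim A'_v$ normals that
defines $A'_v$. Then
\begin{equation}\label{square}
|E'|+\sum_v|\Phi_v|=ru\ .
\end{equation}

{\it The graph.} Put $d=r+2$, and identify $\R^r$ with the span of
$e_1,\dots,e_r$ in $\R^d$. Choose a set $P\subset\R^d$ of $n-u$ points that
contains $\Phi\cup\{0,e_{d-1},e_d\}$. The graph $G$ has the vertex set
$P\sqcup U^+\sqcup U^-$ and the following edges:
\begin{itemize}
\item all edges of the simplex with vertices $0,e_1,\dots,e_d$;
\item for each other point $a\in P$, the edges from $a$ to the $d$ vertices
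of one facet of this simplex whose affine span does not contain $a$ (the
spans of the facets have no common point, so such a facet exists);
\item for each $v\in U^+$, the edges from $v$ to $0$, to $e_d$, and to the
points of $\Phi_v$;
\item for each $v\in U^-$, the edges from $v$ to $0$, to $e_{d-1}$, and to
the points of $\Phi_v$;
\item the edges of $E'$.
\end{itemize}
By (\ref{square}), the number of edges is
$$\binom{d+1}{2}+d\,(n-u-d-1)+2u+ru=dn-\binom{d+1}{2}=m\ .$$

{\it The configurations.} Take $M$ regular solutions, and choose $\rho>0$ so
small that $\rho|z_v|<1$ for each of them and all $v$. To a solution $z$
assign the configuration $p$ with $p_a=a$ for $a\in P$, and
$$p_v=\begin{cases}
\rho z_v+\sqrt{1-\rho^2|z_v|^2}\;e_{d-1},& v\in U^+,\\[2pt]
\rho z_v+\sqrt{1-\rho^2|z_v|^2}\;e_{d},& v\in U^-.
\end{cases}$$
The vectors $p_v$ have length $1$. If $a\in P$ is adjacent to $v$, then
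$\ip{a}{p_v}$ does not depend on $z$. If $vv'\in E'$, then
$\ip{p_v}{p_{v'}}=\rho^2\ip{z_v}{z_{v'}}=0$. Therefore $f_G$ takes the same
value $\lambda^0$ at all the $M$ configurations. They are pairwise distinct
and agree on the vertices of a $d$-simplex, so they are pairwise
non-congruent.

{\it Regularity.} Let $p$ be one of these configurations, and let $\dot p$
belong to the kernel of the differential of $f_G$ at $p$, that is,
$\ip{p_i-p_j}{\dot p_i-\dot p_j}=0$ for all edges $ij$. A simplex is
infinitesimally rigid, so after subtracting an infinitesimal isometry we may
assume that $\dot p$ vanishes at $0,e_1,\dots,e_d$. For any other $a\in P$,
the vector $\dot p_a$ is then orthogonal to $d$ independent vectors, and so
vanishes. The remaining edges give
$$\ip{p_v}{\dot p_v}=0,\qquad \ip{a}{\dot p_v}=0,\qquad
\ip{\dot p_v}{p_{v'}}+\ip{p_v}{\dot p_{v'}}=0,$$
where $a\in P$ is adjacent to $v$, and $vv'\in E'$.

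Let $\zeta_v$ be the projection of $\dot p_v$ to $\R^r$. The middle
equations show that $\zeta_v$ is parallel to $A'_v$, that the coordinate $d$
of $\dot p_v$ is zero for $v\in U^+$, and that the coordinate $d-1$ is zero
for $v\in U^-$. The same coordinates of $p_v$ vanish. Hence the last
equations reduce to
$$\ip{\zeta_v}{z_{v'}}+\ip{z_v}{\zeta_{v'}}=0,\qquad vv'\in E'.$$
Since $z$ is regular, all the $\zeta_v$ are zero. Now
$\ip{p_v}{\dot p_v}=0$ forces the one remaining coordinate of $\dot p_v$ to
vanish.

Thus the kernel has dimension at most $\binom{d+1}{2}$, and $f_G$ is a
submersion at $p$. In particular, $G$ is minimally rigid. Furthermore, every
real $\lambda$ close to $\lambda^0$ has a real preimage close to each of the
$M$ configurations, and these preimages are still pairwise non-congruent.
Choosing $\lambda$ generic, we get $r_d(G)\ge M$. \proofend

We can now finish the proof of Theorem \ref{kb}. Put $K_b=3s$. If
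$n\le K_bd$, then (\ref{kbound}) follows from $R_d(n)\ge1$. Otherwise put
$$r=d-2,\qquad q=\left\lfloor\frac rb\right\rfloor,\qquad
N=\left\lfloor\frac{n-(s+1)d}{s}\right\rfloor .$$
Then
$$(N-q+1)s\ \ge\ n-(s+1)d-qs\ \ge\ n-3sd\ >\ 0,$$
so that $N\ge q$. Moreover, $Ns+(s+1)r+3\le n$. Lemmas \ref{lband} and
\ref{euclid} give
$$\log_2R_d(n)\ \ge\ q(N-q+1)s\,h(b)\ \ge\ q\,h(b)\,(n-K_bd)\ .$$
\proofend

\section{Completions of low rank matrices}\label{sec3}

\subsection{Statement}

Let $1\le r\le n$. The complex $n\times n$ matrices of rank at most $r$ form
an irreducible variety $Z$ of dimension $r(2n-r)$. Call a set $\Omega$ of
$r(2n-r)$ matrix positions {\it basic} if the coordinate projection
$Z\to\C^{\Omega}$ is dominant. Generic values prescribed at the positions of
a basic set can be completed to a matrix of rank $r$ in finitely many ways.
The parallel between this problem and rigidity was developed by A.~Singer
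and M.~Cucuringu \cite{SC}, and by F.~Kir\'aly, L.~Theran, and R.~Tomioka
\cite{KTT}.

Denote by $C^{\rm mat}_r(n)$ and $R^{\rm mat}_r(n)$ the maximal numbers of
complex and of real completions, taken over all basic sets and all generic
real data.

\begin{theorem}\label{tmat}
For all $b\ge100$ and $n\ge r\ge b$,
$$2\left\lfloor\frac rb\right\rfloor h(b)\,(n-K_b\,r)\ \le\
\log_2R^{\rm mat}_r(n)\ \le\ \log_2C^{\rm mat}_r(n)\ \le\ r(2n-r)\ .$$
In particular, if $r\to\infty$ and $n/r\to\infty$, then
$$\log R^{\rm mat}_r(n)\ \sim\ \log C^{\rm mat}_r(n)\ \sim\ 2rn\log2\ .$$
\end{theorem}

\subsection{Proof of Theorem \ref{tmat}}

A general point of $Z$ is the product of an $n\times r$ matrix, whose first
$r$ rows form the identity matrix, and an $r\times n$ matrix. This
parametrizes a dense subset of $Z$ by polynomials of degree at most $2$ in
$r(2n-r)$ variables, and the upper bound follows as in Lemma \ref{upper}.

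For the lower bound we may assume that $n>K_br=3sr$. Put
$q=\lfloor r/b\rfloor$ and $N=\lfloor 2(n-(s+1)r)/s\rfloor$. Then
\begin{equation}\label{matN}
(N-q+1)s\ \ge\ 2n-2(s+1)r-sr\ \ge\ 2(n-K_br)\ >\ 0\ .
\end{equation}
Take the system of Lemma \ref{lband}, and use for it the notation $U^{\pm}$,
$E'$, $\Phi$, $\Phi_v$ from the proof of Lemma \ref{euclid}. We have
$|U^{\pm}|=Ns/2\le n-|\Phi|$. Adding arbitrary vectors to $\Phi$, we may
assume that $|U^{\pm}|+|\Phi|=n$.

Index the rows by $\Phi\sqcup U^+$ and the columns by $\Phi\sqcup U^-$, and
put $B=\{e_1,\dots,e_r\}\subset\Phi$. Let $\Omega$ consist of the following
positions:
\begin{itemize}
\item $(\nu,\nu')\in\Phi\times\Phi$ with $\nu\in B$ or $\nu'\in B$;
\item $(v,\nu)$ with $v\in U^+$, $\nu\in\Phi_v$, and $(\nu,v')$ with
$v'\in U^-$, $\nu\in\Phi_{v'}$;
\item $(v,v')\in U^+\times U^-$ with $vv'\in E'$.
\end{itemize}
By (\ref{square}), $|\Omega|=2r|\Phi|-r^2+rNs=r(2n-r)$.

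Extend a regular solution $z$ by putting $z_\nu=\nu$ for $\nu\in\Phi$, and
form the real matrix $Q(z)$ whose entry in row $a$ and column $a'$ is
$\ip{z_a}{z_{a'}}$. It has rank $r$, and its entries in $\Omega$ do not
depend on $z$. The rows and columns indexed by $B$ display the coordinates
of all the vectors $z_v$, so different solutions give different matrices.

Let us check that the projection $Z\to\C^\Omega$ is a local isomorphism at
$Q(z)$. Near this point $Z$ is smooth, and the entries in the rows and
columns indexed by $B$ are local coordinates on it. In these coordinates,
the matrices whose $B\times B$ block is the identity form a coordinate
slice. They are exactly the matrices $(\ip{x_a}{y_{a'}})$, where the row
vectors $x_a$ and the column vectors $y_{a'}$ are arbitrary except that
$x_\nu=y_\nu=\nu$ for $\nu\in B$. A tangent vector annihilated by the
projection is tangent to this slice. By the first group of positions, it
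does not move $x_\nu$ and $y_\nu$ for $\nu\in\Phi$. By the second and third
groups, it gives a solution of the linearization of the orthogonality system
at $z$. Since $z$ is regular, the tangent vector is zero.

Thus $\Omega$ is basic, and all the real completions $Q(z)$ persist under a
small real perturbation that makes the data generic. Lemma \ref{lband} and
(\ref{matN}) now give the lower bound. The asymptotic statement is deduced
as in Theorem \ref{main}(i). \proofend

\end{document}
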